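\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Mori cones in Fano families, without contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Mori cone of a Fano manifold is invariant under smooth
Fano deformations, using no contraction theorem.
\end{abstract}

\maketitle

This note gives a short proof of Wi\'sniewski's rigidity theorem
\cite[Theorem 1]{Rigidity}. In place of an extremal contraction it uses
one cohomology class, that of the pairs of points joined by a rational
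curve from a given family.

Except in Theorem \ref{AnyBase}, the ground field is $\C$. For a projective
manifold $Y$ let $\cC(Y)\subset H_2(Y,\R)$ be the convex cone generated by
classes of curves, and let $\cP(Y)\subset H^2(Y,\R)$ be the nef cone, which
is the closure of the cone generated by ample classes. If $Y$ is Fano, that
is if $-K_Y$ is ample, then $H^i(Y,\cO_Y)=0$ for $i>0$, so divisors span
$H^2(Y,\R)$. Line bundles are written additively.

By a smooth family we mean a smooth projective morphism $\pi:X\ra S$ of
connected complex manifolds, algebraic or not, whose fibers $X_s$ are
connected. By Ehresmann's theorem, transport along a path in $S$ identifies
the homology groups, and the cohomology rings, of the fibers over its ends.

\begin{theorem}\label{Main}
Let $\pi:X\ra S$ be a smooth family whose fibers are Fano. Transport along
any path from $s_0$ to $s_1$ takes $\cC(X_{s_0})$ onto $\cC(X_{s_1})$ and
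$\cP(X_{s_0})$ onto $\cP(X_{s_1})$.
\end{theorem}

In \cite{Rigidity} this is deduced from the invariance of nef values,
\cite[Theorem 1.7]{Duke}. The method behind that result, see also
\cite[Section 3]{Asian}, \cite{LRW} and \cite{LLR}, is to construct a
contraction by the base point free theorem and then to bound its
exceptional locus twice: from above by the Hard Lefschetz Theorem, and from
below by the fiber-locus inequality. We keep Wi\'sniewski's idea of
confronting Hard Lefschetz with deformations of a rational curve. The nef
value, the contraction and both bounds on its locus are replaced by Theorem
\ref{Bound}, whose proof takes two paragraphs.

Let $Y$ be a projective manifold of dimension $n$. Following \cite{Asian},
we say that a line bundle $D$ on $Y$ satisfies the \emph{Lefschetz
condition} if $c_1(D)^k:H^{n-k}(Y,\R)\ra H^{n+k}(Y,\R)$ is bijective for
$k=1,\dots,n$. We call a rational curve in $Y$ \emph{unsplit} if it is not
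numerically equivalent to a sum of two or more rational curves, repetitions
being allowed.

\begin{theorem}\label{Bound}
Let $f:\PP^1\ra C\subset Y$ be the normalization of an unsplit rational
curve. If $D\cdot C=0$ for some line bundle $D$ which satisfies the
Lefschetz condition, then $\dim_{[f]}\Hom(\PP^1,Y)\leq n+1$.
\end{theorem}

Here $D$ need not be nef and $C$ need not be extremal. Besides the Hard
Lefschetz Theorem, by which ample line bundles satisfy the Lefschetz
condition, we quote three textbook facts going back to Mori \cite{Mori1},
\cite{Mori2}. The earlier method rests on them too.

\begin{itemize}
\item[(a)] \emph{Cone theorem}, \cite[Theorem 1.2]{Mori2}. If $Y$ is Fano,
then finitely many rational curves generate $\cC(Y)$. Hence $\cC(Y)$ is
closed and, by Kleiman's criterion, a line bundle of positive degree on all
rational curves is ample.

\item[(b)] \emph{Deformation estimate}, \cite[II.1]{Kollar}; the analytic
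case is written out in \cite[Lemma 5.1]{LLR}. For any complex manifold $X$
and holomorphic map $f:\PP^1\ra X$ one has
$\dim_{[f]}\Hom(\PP^1,X)\geq \dim X-\deg f^*K_X$.

\item[(c)] \emph{Bend and break}, \cite[II.2 and II.5]{Kollar}. Let $M$ be
an irreducible component of $\Hom(\PP^1,Y)$ containing the normalization of
an unsplit rational curve $C$. Normalizing $M$ and dividing by
${\rm Aut}(\PP^1)$ gives a projective variety $V$ of dimension $\dim M-3$.
It carries a $\PP^1$-bundle $U\ra V$ with a morphism $e:U\ra Y$ which maps
each fiber $U_v$ birationally onto a curve numerically equivalent to $C$.
Two distinct points of $Y$ lie on $e(U_v)$ for only finitely many $v\in V$.
\end{itemize}

\medskip
Let us first derive Theorem \ref{Main} from Theorem \ref{Bound}. A path can
be cut into pieces lying in coordinate balls, and two points of a ball lie
on a disc in it. So we may assume that $S$ is a disc. Let $n$ be the
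dimension of the fibers. Restriction gives ring isomorphisms
$H^*(X,\Z)\cong H^*(X_s,\Z)$. Since $S$ is Stein and $R^i\pi_*\cO_X=0$ for
$i>0$, we have $H^2(X,\cO_X)=0$, so every class in $H^2(X,\Z)$ comes from a
line bundle $L$ on $X$. The set
$$A=\{s\in S:\ L|_{X_s}\ \text{is ample}\}$$
is open, and it is enough to show that it is closed. For then all fibers
have the same ample classes, hence the same nef cone and, dually, the same
Mori cone.

Suppose that a point, say $0$, lies in $\overline A\setminus A$. By (a)
there are rational curves $C\subset X_0$ with $L\cdot C\leq 0$. Take one of
least anticanonical degree, with normalization $f$. It is unsplit, because
in a splitting some summand would have nonpositive $L$-degree and smaller
anticanonical degree. Put
$$D=aL-bK_X,\qquad\text{where}\quad a=-K_X\cdot C>0,\quad b=-L\cdot C\geq 0.$$
Then $D\cdot C=0$, and $D$ is ample on $X_s$ for $s\in A$. The Lefschetz
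condition depends only on a class in the cohomology ring, so $D$ satisfies
it on $X_0$ as well. Theorem \ref{Bound} and (b) now give
$$\dim_{[f]}\Hom(\PP^1,X_0)\ \leq\ n+1\ <\ n+1+a\ \leq\
\dim_{[f]}\Hom(\PP^1,X).$$
Every map $g:\PP^1\ra X$ lands in a fiber of $\pi$. By the inequality, the
holomorphic function $g\mapsto\pi(g(\PP^1))$ is nonconstant on some
irreducible component of $\Hom(\PP^1,X)$ through $[f]$. Its values on that
component fill a neighborhood of $0$, so one of them is a point $s\in A$.
Thus $C$ deforms to a nonzero effective $1$-cycle on $X_s$ of nonpositive
$L$-degree, although $L$ is ample there. This contradiction proves Theorem
\ref{Main}.\qed

\medskip
We turn to the proof of Theorem \ref{Bound}. Take any component $M$ of
$\Hom(\PP^1,Y)$ through $[f]$. In the notation of (c), let $Z$ be the image
of
$$(e_1,e_2):\ U\times_VU\longrightarrow Y\times Y,\qquad
(u_1,u_2)\mapsto(e(u_1),e(u_2)).$$
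It is not contained in the diagonal, and off the diagonal the map has finite
fibers by (c). So $Z$ is a projective variety of dimension
$\dim V+2=\dim M-1$, and we must show that $\dim Z\leq n$. Let
$z\in H^{4n-2\dim Z}(Y\times Y,\R)$ be its class, which is nonzero because
$Z$ has positive degree. Let $h_1,h_2$ be the pullbacks of $c_1(D)$ from the
two factors. The bundle $e^*D$ has degree zero on the fibers of the
$\PP^1$-bundle $U\ra V$, so it is a pullback from $V$. Therefore
$e_1^*D\cong e_2^*D$, and the projection formula gives
$$h_1z=h_2z.$$

Write $z=\sum z_{i,j}$ with $z_{i,j}\in H^i(Y,\R)\otimes H^j(Y,\R)$, and
choose a nonzero component $z_{i,j}$ with $i$ least. Exchanging the factors
preserves $Z$, so every nonzero component also has second index at least
$i$. We want $i+j\geq 2n$, which is clear if $i\geq n$. Otherwise put
$k=n-i$. In bidegree $(i+2k,j)$ the equality $h_1^kz=h_2^kz$ reads
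$$h_1^k\,z_{i,j}=h_2^k\,z_{i+2k,\,j-2k}.$$
The left side is nonzero by the Lefschetz condition. Hence $j-2k\geq i$,
that is $i+j\geq 2n$. As $i+j=4n-2\dim Z$, Theorem \ref{Bound}
follows.\qed

\medskip
The closest precedent is \cite[Section 3]{Asian}. Lemma 3.5 there obtains
the bound of Theorem \ref{Bound} for minimal curves in a Mori ray, by means
of the contraction of that ray. Lemma 3.7 there is the dimension count which
moves such a curve out of its fiber. The variety $Z$ appears in that section
too, after the bound has been proved, in connection with Gromov--Witten
invariants; compare \cite[Lemma 6.1]{Tian}. The relation
$e_1^*D\cong e_2^*D$ is also familiar in that theory, see \cite{LP}. For
K\"ahler families, Chen, Rao and Wang \cite[Section 4]{CRW} prove that
nefness of the canonical bundle is an open condition, using a $K$-negative
rational curve of least area and a Hard Lefschetz dimension estimate. I know
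their argument only in outline. Theorem \ref{Bound} may overlap with their
estimate, and I claim no priority over it.

The following complement is not needed for Theorem \ref{Main}. It shows what
is gained by leaving out the base point free theorem, which is not known in
general in positive characteristic.

\begin{theorem}\label{AnyBase}
Let $\pi:X\ra S$ be a smooth projective morphism with geometrically
connected fibers, where $S$ is any connected noetherian scheme. Let $B$ be a
$\pi$-ample $\Q$-line bundle. If $L=K_{X/S}+B$ is ample on one fiber, then
it is ample on all fibers.
\end{theorem}

Indeed, the ample locus is open, so we need only show that it is stable
under specialization. We may thus take for $S$ the spectrum of a complete
discrete valuation ring with algebraically closed residue field. Suppose
that $L$ is ample on the generic fiber but not on the closed fiber $Y$, and
let $n=\dim Y$. By \cite[Theorem 1.4]{Mori2} the closed cone of curves of
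$Y$ is generated by finitely many rational curves together with its part on
which $K_Y+\frac12B\geq0$. Since $L$ is positive on the nonzero classes of
that part, Kleiman's criterion gives a rational curve $C$ with
$L\cdot C\leq0$. Choose it of least $B$-degree, with normalization $f$. Then
$C$ is unsplit and $-K_Y\cdot C>0$.

Let $D$ be a line bundle which is a positive multiple of
$(B\cdot C)L-(L\cdot C)B$. It has degree zero on $C$ and is ample on the
generic fiber. Fix a prime $\ell$ invertible on $S$. By smooth proper base
change and Deligne's Hard Lefschetz Theorem \cite[4.1.1]{Deligne}, $D$
satisfies the Lefschetz condition in $H^*(Y,\Q_\ell)$. Fact (c) holds in
every characteristic, so the proof of Theorem \ref{Bound}, read with
$\Q_\ell$ for $\R$, gives $\dim_{[f]}\Hom(\PP^1,Y)\leq n+1$. The relative
form of (b), \cite[II.1.7]{Kollar}, gives
$\dim_{[f]}\Hom_S(\PP^1_S,X)\geq n+1-K_Y\cdot C>n+1$. So a component through
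$[f]$ meets the generic fiber, where $L$ is ample. This contradicts
$L\cdot C\leq 0$.\qed

\medskip
Over $\C$, letting $B$ run through the positive rational multiples of one
polarization recovers the invariance of nef values from \cite{Duke}. If the
fibers are Fano, then a small positive multiple of any line bundle on $X$
has the form $K_{X/S}+B$, so its ampleness is independent of the fiber in
any characteristic. For threefolds this was proved by Tanaka
\cite[Corollary 3.5]{Tanaka}, using the classification of extremal
contractions.

\end{document}
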